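\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\IR}{{\mathbb{R}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\expc}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rescaling Flow and Localization Length.]
{A Rescaling Flow and the Localization Length of the Random Band GOE Matrix.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the localization length of the GOE random band
matrix of width $W$ is at most $CW^2$. This contains the bound
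$C(\log W)^3W^2$ stated by Goldstein; the sharp order is due to Drogin.
The proof uses one explicit flow on the space of band matrices, which
\emph{rescales a column of the Green function by a deterministic exponential
weight}. The velocity of the flow is bounded by the norms of the matrix
blocks, and its divergence is computed exactly. One application of
H\"older's inequality then gives both the decay of the Green function and
the lower bound $cN/W$ for the variance of its logarithm, where $N$ is the
number of blocks. The constants are absolute, for all $N$, $W$ and all
real energies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W\ge1$ and $N\ge2$. The object of this paper is the random matrix
\begin{equation}\label{eq:H}
H=\begin{bmatrix}
V_1&T_1&&\\
T_1^t&V_2&\ddots&\\
&\ddots&\ddots&T_{N-1}\\
&&T_{N-1}^t&V_N
\end{bmatrix}
\end{equation}
with independent real $W\times W$ blocks. Each $V_n$ is symmetric, with
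density proportional to $e^{-\frac W4\Tr V^2}$, and each $T_n$ has density
proportional to $e^{-\frac W2\Tr T^tT}$. Let $\cH$ be the space of all real
symmetric matrices of the shape \eqref{eq:H}, with inner product $\Tr AB$.
Then $H$ is a Gaussian vector in $\cH$ with density
\begin{equation}\label{eq:rho}
\rho(H)=\mathrm{const}\cdot e^{-\frac W4\Tr H^2}.
\end{equation}
For $E\in\IR$ put $G=(H-E)^{-1}$, and write $G(i;j)$, $1\le i,j\le N$, for
its $W\times W$ blocks. We refer to the block indices as \emph{sites}.
Vectors carry the Euclidean norm and matrices the operator norm.
Throughout, $c=10^{-5}$.

\begin{thma}
For all $W\ge1$, $N\ge2$ and $E\in\IR$,
\begin{equation}\label{eq:A}
\pr\left\{\|G(1;N)\|\ge e^{-cN/W}\right\}\le 2W^2e^{-cN/W}.
\end{equation}
In particular, if $W\ge2$ and $N\ge W^{20}$, then outside an event of
probability at most $e^{-cN/(2W)}$,
\begin{equation}\label{eq:A2}
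\|G(1;N)\|<\exp\left[-\frac{cN}{W}\right]
\le\exp\left[-\frac{cN}{4W(\log W)^3}\right].
\end{equation}
\end{thma}

\begin{thmb}
For all $W\ge1$, $N\ge2$, $E\in\IR$ and every unit vector $f\in\IR^W$,
\[
\Var\big[\log\|G(1;N)f\|\big]\ge\frac{cN}{W}.
\]
\end{thmb}

\begin{thmc}
For every $D>0$ there is $W_0=W_0(D)$ such that, for $W\ge W_0$, $N\ge W^2$
and $E\in\IR$, the bound \eqref{eq:A2} holds outside an event of probability
at most $N^{-D}$.
\end{thmc}

These statements contain Theorems A, B and C of Goldstein \cite{G22}, where
$W$ is understood to be large. Since $N$ sites span $NW$ coordinates, the
rate $N/W$ corresponds to localization length $CW^2$.

\begin{remark}\label{rem:history}
$(1)$ The plan of deducing decay from fluctuations of $\log\|G(1;N)\|$ and a
Wegner estimate comes from Schenker \cite{Sch09}, who credits the suggestion
to Aizenman. Chen and Smart \cite{CS22} and Cipolloni, Peled, Schenker and
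Shapiro \cite{CPSS22} carried it to localization length $W^4$. Goldstein
\cite{G22} proposed to follow the action of $G(1;N)$ on one vector, and to
vary each $T_n$ along that vector only. Drogin \cite{D25}, who reports that
the argument of \cite{G22} has not been verified, proved the sharp bound
$W^2$ on bounded energy intervals, for a class of entry distributions much
wider than the Gaussian one. So the rate in \eqref{eq:A} is not new.
\emph{The contribution of this paper is the proof.}

\smallskip
$(2)$ The simplest earlier proof that we know, and the closest to ours, is
that of \cite{D25}. It factors $G(1;N)$ through successive Schur
complements, conditions on these matrices and on the directions of the
partial products, and proves an anticoncentration estimate for each
conditional law. That estimate is useful only at sites where a quantity
containing an inverse Schur complement is bounded, and a separate argument
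is needed to find enough such sites. The same difficulty is behind the
dichotomy in \cite{G22}.

The proof below has none of these steps: \emph{there is no factorization, no
conditional density, and no division of the sites into good and bad ones}.
Nor does it need the multiscale analysis invoked in \cite{G22}. It works
directly with the density \eqref{eq:rho}. The new ingredients are the vector
field \eqref{eq:Z} and its divergence \eqref{eq:div}.

\smallskip
$(3)$ Several general devices are borrowed. Pairing a deformation with its
inverse, to cancel the first order term, is Pfister's form of the
Mermin--Wagner argument \cite{Pf81}. It was brought to band matrices in
\cite{CPSS22} and is also used in \cite{D25}. A global deformation is played
against an a priori bound in a similar way by Sabot \cite{Sa19} and by Kozma
and Peled \cite{KP19}, for the vertex-reinforced jump process. For the block
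Anderson model, Drogin \cite{D26} and Yin \cite{Y26} use vector fields on
the Gaussian space that produce a prescribed motion of a product of transfer
matrices. In \cite{D26} the field is found by inverting a Malliavin
covariance matrix; ours is given by a one-line formula.
\end{remark}

\section{Change of Variables by a Flow.}\label{sec:flow}

Fix $E\in\IR$ and a unit vector $f\in\IR^W$. Let
$u=(u_1,\dots,u_N)$ be the solution of
\begin{equation}\label{eq:u}
(H-E)u=(0,\dots,0,f),
\end{equation}
so that $u_n=G(n;N)f$. We study the random variable
\[
\gamma=\log\|u_1\|=\log\|G(1;N)f\|.
\]
In this section we build a flow along which $\gamma$ grows at constant speed.

Let $\Omega\subset\cH$ be the open set on which $H-E$ is invertible and all
$u_n\ne0$. By Cramer's rule its complement is the zero set of a polynomial.
This polynomial is not identically zero, since $V_n=(E+2)I$, $T_n=-I$ gives
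$u_n=\frac n{N+1}f$. Hence $\pr(\Omega)=1$.

Put $m=\lfloor N/2\rfloor\ge N/3$. For $1\le k\le m$ call the pair of sites
$\{2k-1,2k\}$ the \emph{$k$-th cell}. Define the $2W\times2W$ matrices
\begin{gather*}
K_k=\begin{bmatrix}V_{2k-1}&T_{2k-1}\\T_{2k-1}^t&V_{2k}\end{bmatrix},\qquad
\chi=\begin{bmatrix}I&0\\0&0\end{bmatrix},\\
J_k=[\chi,K_k]=\begin{bmatrix}0&T_{2k-1}\\-T_{2k-1}^t&0\end{bmatrix}.
\end{gather*}
For $H\in\Omega$ let $x_k\in\IR^{2W}$ be the unit vector in the direction of
$(u_{2k-1},u_{2k})$, and set
\[
y_k=J_kx_k,\qquad p_k=\langle x_k,\chi x_k\rangle\in[0,1].
\]
Since $J_k$ is antisymmetric, $y_k\perp x_k$. When needed, we place vectors
and matrices with index $k$ in the $k$-th cell and extend them by zero. With
this convention
\begin{equation}\label{eq:Z}
Z(H)=\sum_{k=1}^mZ_k,\qquad Z_k=x_ky_k^t+y_kx_k^t,
\end{equation}
is a smooth vector field $Z:\Omega\to\cH$. We denote time by $s$ and the
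time derivative by a dot.

\begin{prop}\label{prop:flow}
$(1)$ Let $\Gamma_k$ be the $2W\times2W$ diagonal block of $G$ in the $k$-th
cell. Then
\begin{equation}\label{eq:key}
\langle x_k,\Gamma_ky_k\rangle=-p_k .
\end{equation}

\smallskip
$(2)$ Along any solution of $\dot H=Z(H)$ in $\Omega$ we have $\dot\gamma=m$
and
\begin{equation}\label{eq:speed}
\|\dot x_k\|\le\tfrac12,\qquad|\dot p_k|\le\tfrac12,\qquad
\|J_k\|,\ \|\dot K_k\|,\ \|\dot J_k\|\le\|K_k\|.
\end{equation}
In particular $\|K_k(s)\|\le e^{|s|}\|K_k(0)\|$.

\smallskip
$(3)$ The solutions exist for all $s\in\IR$. They define a group of
diffeomorphisms $\Phi_s:\Omega\to\Omega$ with
$\gamma\circ\Phi_s=\gamma+ms$.
\end{prop}

\begin{remark}
Conjugating $H$ by an exponential weight, as in Combes and Thomas
\cite{CT73}, multiplies $u$ by that weight. The velocity of this conjugation
is $\sum J_k$, which is antisymmetric and so leads out of $\cH$. But only its
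action on the one vector $u$ matters, and $Z_k$ is \emph{a symmetric matrix
of rank at most two that acts on $u$ exactly as $J_k$ does}. The deformation
in \cite{D25} costs $\|T_n^tu_n\|/\|u_{n+1}\|$, which may be large. Here the
two sites of a cell are normalized together, and no such ratio appears.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
$(1)$ Let $P_k$ be the coordinate projection onto the sites $1,\dots,2k-1$.
Since $H$ is block tridiagonal, $[P_k,H-E]=J_k$. Since $2k-1<N$, equation
\eqref{eq:u} gives $P_k(H-E)u=0$. Thus $J_ku=-(H-E)P_ku$, that is,
\begin{equation}\label{eq:comm}
GJ_ku=-P_ku .
\end{equation}
Restrict this to the $k$-th cell and divide by $\|(u_{2k-1},u_{2k})\|$. The
result is $\Gamma_ky_k=-\chi x_k$, which gives \eqref{eq:key}.

\smallskip
$(2)$ From $y_k\perp x_k$ we get $Z_kx_k=J_kx_k$, and so $Z_ku=J_ku$.
Differentiating \eqref{eq:u} and using \eqref{eq:comm}, we find
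\begin{equation}\label{eq:udot}
\dot u=-GZu=(P_1+\dots+P_m)u .
\end{equation}
The constant matrix $P_1+\dots+P_m$ equals $mI$ on the first site, so
$\dot\gamma=m$. On the $k$-th cell it equals $(m-k)I+\chi$, so
\[
\dot x_k=(\chi-p_k)x_k,\qquad
\|\dot x_k\|^2=p_k(1-p_k)\le\tfrac14,\qquad
\dot p_k=2p_k(1-p_k).
\]
For symmetric $A$ the norm of $[\chi,A]$ is that of an off-diagonal block of
$A$, and is at most $\|A\|$. Also $\dot K_k=Z_k$, and $\|Z_k\|=\|y_k\|$
because $y_k\perp x_k$. Therefore
\[
\|\dot J_k\|\le\|\dot K_k\|=\|y_k\|\le\|J_k\|\le\|K_k\|.
\]
Gronwall's inequality gives the bound on $\|K_k(s)\|$.

\smallskip
$(3)$ Consider a solution on a bounded time interval. It is bounded, by
$(2)$ and because only the blocks $K_k$ move. By \eqref{eq:udot} each $u_n$
is multiplied by a fixed exponential of $s$, so it stays away from zero. So
does $\det(H-E)$, since by \eqref{eq:key}
\[
\frac d{ds}\log|\det(H-E)|=\Tr GZ=-2\sum_kp_k\in[-2m,0].
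\]
The solution thus remains in a compact subset of $\Omega$, and can be
continued.
\end{proof}

\section{Jacobian of the Flow. Divergence Equation.}\label{sec:div}

By Liouville's formula, the Jacobian of $\Phi_s$ satisfies
\begin{equation}\label{eq:liouville}
\frac d{ds}\log\det D\Phi_s=(\dv Z)\circ\Phi_s .
\end{equation}
The partial derivatives of $Z$ contain the Green function and can be very
large. In their trace, however, the Green function survives only in the
combination \eqref{eq:key}.

\begin{prop}\label{prop:div}
On $\Omega$,
\begin{equation}\label{eq:div}
\dv Z=\sum_{k=1}^m\big(W-2(W+1)p_k\big).
\end{equation}
\end{prop}

We need one fact from linear algebra. Let $e_{ij}$ be the $2W\times2W$ matrix
units. Below $B$ runs over the orthonormal basis of the symmetric matrices
formed by the $e_{ii}$ and the $(e_{ij}+e_{ji})/\sqrt2$, $i<j$.

\begin{lemma}\label{lem:basis}
For every $2W\times2W$ matrix $A$ we have $2\sum_BBAB=A^t+(\Tr A)I$.
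\end{lemma}

\begin{proof}
The left side is $\frac12\sum_{i,j}(e_{ij}+e_{ji})A(e_{ij}+e_{ji})$. Expand
it using $e_{ij}Ae_{ij}=A_{ji}e_{ij}$ and $e_{ij}Ae_{ji}=A_{jj}e_{ii}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:div}]
Fix $k$ and drop it from the notation. Let $\partial_B$ be the derivative
when $K$ moves in the direction $B$ and the rest of $H$ is fixed. The
component of the vector field in this direction is $2\langle x,BJx\rangle$.
So the cell contributes $2\sum_B\partial_B\langle x,BJx\rangle$ to the
divergence. The field has no components outside the cells.

Let $Q=I-xx^t$, so that $Qx=0$ and $Qy=y$. From $\partial_Bu=-GBu$ we get
$\partial_Bx=-Q\Gamma Bx$. Also $\partial_BJ=[\chi,B]$. Hence
\[
\partial_B\langle x,BJx\rangle
=\langle x,(B\chi B-B^2\chi)x\rangle
-\langle x,B\,\Gamma Q\,By\rangle
-\langle x,B\,JQ\Gamma\,Bx\rangle .
\]
Sum each of the three terms by Lemma~\ref{lem:basis}:
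\begin{align*}
2\sum_B\langle x,(B\chi B-B^2\chi)x\rangle
&=(p+W)-(2W+1)p=W-2Wp,\\
2\sum_B\langle x,B\,\Gamma Q\,By\rangle
&=\langle Qx,\Gamma y\rangle+\Tr(\Gamma Q)\langle x,y\rangle=0,\\
2\sum_B\langle x,B\,JQ\Gamma\,Bx\rangle
&=\langle x,JQ\Gamma x\rangle+\Tr(JQ\Gamma)=2p .
\end{align*}
For the last equality, \eqref{eq:key} gives
\[
\langle x,JQ\Gamma x\rangle=-\langle y,\Gamma x\rangle=p,\qquad
\Tr(JQ\Gamma)=\Tr(J\Gamma)-\langle x,\Gamma y\rangle=p,
\]
where $\Tr(J\Gamma)=0$ because $J$ is antisymmetric and $\Gamma$ is
symmetric. The contribution of the cell is therefore $W-2Wp-2p$.
\end{proof}

\section{Main Estimate.}\label{sec:main}

All three theorems come from the next inequality. It bounds the cost, in
probability, of shifting $\gamma$ by $\pm ms$.

\begin{prop}\label{prop:main}
Let $\Lambda=642$. For $0\le s\le\frac1{12}$ and Borel sets
$A_+,A_-\subset\IR$,
\begin{equation}\label{eq:main}
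\pr\{\gamma+ms\in A_+,\ \gamma-ms\in A_-\}^3
\le e^{\Lambda Wms^2}\,\pr\{\gamma\in A_+\}\,\pr\{\gamma\in A_-\}.
\end{equation}
\end{prop}

We first record two standard facts, with their proofs. One is the usual net
bound for the norm of a GOE matrix. The other is a crude Wegner estimate,
obtained by averaging over the diagonal as in \cite{AM93,Sch09}. It will be
used in Section~\ref{sec:A}.

\begin{lemma}\label{lem:standard}
$(1)$ For $0\le\theta\le W/32$ we have
$\expc\,e^{\theta\|K_k\|^2}\le e^{160\theta}$.

\smallskip
$(2)$ For $\lambda>0$ we have
$\pr\{\|G(1;N)\|\ge\lambda\}\le2W^2/\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, for fixed $A\in\cH$ the variable $\Tr HA$ is a centered
Gaussian of variance $\frac2W\Tr A^2$.

\smallskip
$(1)$ By comparison of volumes, the unit sphere of $\IR^{2W}$ has a
$\frac14$-net of at most $9^{2W}$ points $v$. Approximating an extreme
eigenvector gives $\|K_k\|\le2\max_v|\langle v,K_kv\rangle|$. Each
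$\langle v,K_kv\rangle$ has variance $2/W$, so
\[
\expc\,e^{W\|K_k\|^2/32}\le\sum_v\expc\,e^{W\langle v,K_kv\rangle^2/8}
\le\sqrt2\cdot81^W\le e^{5W}.
\]
Now apply Jensen's inequality with the power $32\theta/W\le1$.

\smallskip
$(2)$ Let $\Pi$ be the coordinate projection onto the sites $1$ and $N$, and
let $\tau=(2W)^{-1}\Tr H\Pi$. This Gaussian variable has variance $W^{-2}$
and is independent of $H'=H-\tau\Pi$. By the Schur complement formula, the
block of $G$ on these two sites almost surely equals $(\tau-Y)^{-1}$, where
the symmetric $2W\times2W$ matrix $Y$ depends only on $H'$. If
$\|G(1;N)\|\ge\lambda$, then $\tau$ is within $1/\lambda$ of an eigenvalue of
$Y$. Such values of $\tau$ form a set of length at most $4W/\lambda$, and the
density of $\tau$ is at most $W/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $H\in\Omega$ and real $s$ set
\[
R_s(H)=\frac{\rho(\Phi_sH)}{\rho(H)}\det D\Phi_s(H),\qquad
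h(s)=\log R_s(H).
\]
By Proposition~\ref{prop:flow}\,$(3)$ and the change of variables formula,
\begin{equation}\label{eq:change}
\expc\big[\mathbf 1_{A_\pm}(\gamma\pm ms)\,R_{\pm s}\big]
=\pr\{\gamma\in A_\pm\}.
\end{equation}
Since $\Tr HZ=2\sum_k\langle K_kx_k,J_kx_k\rangle$, equations \eqref{eq:rho},
\eqref{eq:liouville} and \eqref{eq:div} give
\[
\dot h=\sum_{k=1}^m\Big(W-2(W+1)p_k-W\langle K_kx_k,J_kx_k\rangle\Big),
\]
with the right side evaluated at $\Phi_sH$. Differentiate once more. By the
product rule and \eqref{eq:speed}, the derivative of
$\langle K_kx_k,J_kx_k\rangle$ is at most
$(1+\frac12+1+\frac12)\|K_k(s)\|^2$ in absolute value. For
$|s|\le\frac1{12}$ this is at most $3e^{1/6}\|K_k(0)\|^2\le4\|K_k(0)\|^2$.
Also $2(W+1)|\dot p_k|\le2W$. So on this interval
\[
|\ddot h|\le S:=W\sum_{k=1}^m\big(2+4\|K_k\|^2\big),
\]
where $K_k=K_k(0)$. As $h(0)=0$, Taylor's formula yields
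$h(s)+h(-s)\ge-s^2S$, that is,
\[
1\le R_s^{1/3}\,R_{-s}^{1/3}\,\big(e^{s^2S}\big)^{1/3}.
\]
Multiply by $\mathbf 1_{A_+}(\gamma+ms)\mathbf 1_{A_-}(\gamma-ms)$ and take
expectations. By H\"older's inequality with exponents $3,3,3$ and
\eqref{eq:change}, the left side of \eqref{eq:main} is at most
\[
\pr\{\gamma\in A_+\}\,\pr\{\gamma\in A_-\}\,\expc\,e^{s^2S}.
\]
The cells are disjoint, so the $K_k$ are independent.
Lemma~\ref{lem:standard}\,$(1)$ with $\theta=4Ws^2\le W/36$ gives
$\expc\,e^{s^2S}\le e^{(2+640)Wms^2}$.
\end{proof}

\section{Proof of Theorem B.}\label{sec:B}

Here we take a shift whose cost is of order one.

\begin{proof}[Proof of Theorem B]
Let $s=1/(32\sqrt{Wm})$, so that $e^{\Lambda Wms^2}<2$, and let $b=ms/2$.
Given $\mu\in\IR$, put
\[
A_+=(\mu+b,\infty),\qquad A_-=(-\infty,\mu-b),\qquad
q=\pr\{|\gamma-\mu|\ge b\}.
\]
If $|\gamma-\mu|<b$, then $\gamma\pm ms\in A_\pm$. The two probabilities on
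the right of \eqref{eq:main} have sum at most $q$, and so product at most
$q^2/4$. Thus $(1-q)^3\le q^2/2$, which forces $q\ge\frac12$. Consequently,
for every $\mu$,
\[
\expc(\gamma-\mu)^2\ge\frac{b^2}2=\frac m{8192\,W}\ge\frac{cN}W .\qedhere
\]
\end{proof}

\section{Proofs of Theorems A and C.}\label{sec:A}

Now we take a shift of order $N/W$. If $\|G(1;N)f\|$ were not exponentially
small, this shift would make it exponentially large more often than the
Wegner estimate allows.

\begin{proof}[Proof of Theorem A]
Let $s=1/(4\Lambda W)$ and $a=ms$, so that $\Lambda Wms^2=a/4$. Apply
\eqref{eq:main} with $A_+=[\frac a2-\frac12\log W,\infty)$ and $A_-=\IR$, and
then Lemma~\ref{lem:standard}\,$(2)$:
\begin{align*}
\pr\big\{\|G(1;N)f\|\ge W^{-1/2}e^{-a/2}\big\}^3
&\le e^{a/4}\,\pr\big\{\|G(1;N)f\|\ge W^{-1/2}e^{a/2}\big\}\\
&\le2W^{5/2}e^{-a/4}\le\big(2We^{-a/12}\big)^3 .
\end{align*}
The norm of a $W\times W$ matrix is at most $\sqrt W$ times the largest norm
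of a column. A union bound over the $W$ coordinate vectors $f$ therefore
gives
\[
\pr\big\{\|G(1;N)\|\ge e^{-a/2}\big\}\le2W^2e^{-a/12}.
\]
Since $a/12\ge N/(144\Lambda W)\ge cN/W$, this proves \eqref{eq:A}.

If $W\ge2$ and $N\ge W^{20}$, then $cN/(2W)\ge2^{17}cW\ge\log(2W^2)$. So the
right side of \eqref{eq:A} is at most $e^{-cN/(2W)}$. The second inequality
in \eqref{eq:A2} holds because $4(\log2)^3>1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $N\ge W^2$ the right side of \eqref{eq:A} is at most $2Ne^{-c\sqrt N}$.
This is at most $N^{-D}$ for all $N\ge W_0^2$, if $W_0=W_0(D)\ge2$ is large
enough.
\end{proof}

\begin{remark}
The fractional moment bound of \cite[Theorem 2]{D25} also follows for this
ensemble, uniformly in $E$. Indeed, Lemma~\ref{lem:standard}\,$(2)$ gives
$\expc\|G(1;N)\|^{1/2}\le3W$. Splitting according to the event in
\eqref{eq:A} and using the Cauchy--Schwarz inequality, we get
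\[
\expc\|G(1;N)\|^{1/4}\le e^{-cN/(4W)}+\big(6W^3e^{-cN/W}\big)^{1/2}
\le4W^{3/2}e^{-cN/(4W)}.
\]
\end{remark}

\end{document}
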